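\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MRG}{\textsf{MRG}}
\newcommand{\RDO}{\textsf{RDO}}

\title{Backward Alternating Paths and Fluid Limits\\ for Ranking on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Analyses of randomized greedy matching rest on the fact that deleting a vertex changes the output along one alternating path. This limits how much one vertex can affect all the others. We prove the opposite bound for Ranking: in every graph, and for every vertex $v$, the expected changes in the rank of $v$'s partner caused by deleting each of the other vertices sum to at most $1$. The constant is optimal. The proof shifts ranks along the alternating path in a way that preserves both the matching and the measure, after which the path can be read backwards from $v$.

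There are two main consequences. First, Ranking has a fluid approximation on every set $S$ of vertices of every graph: averages over $S$ of Lipschitz statistics of the partner ranks have variance at most $6/|S|$, however large the rest of the graph is. Second, the expected size of the matching pays for a fractional vertex cover up to an error $\delta$, outside a subgraph of maximum degree less than $3/\delta^2$. The same argument shows that Ranking is $(1-\sqrt{3/k})$-approximate on every graph with $k$ edge-disjoint perfect matchings. This extends a theorem of Karande, Mehta and Tripathi from bipartite to general graphs, and the order $1/\sqrt{k}$ is tight even on regular bipartite graphs. We do not improve the worst-case ratio of Ranking over all graphs.
\end{abstract}

\section{Introduction}

Let $\nu(G)$ be the size of a maximum matching in a graph $G$. A greedy algorithm always finds at least $\nu(G)/2$ edges, and it can do better in expectation if it treats the vertices in random order. Among algorithms that fix their random choices before seeing the graph, the best guarantees known are for the following one.

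\begin{definition}[Ranking]
Each vertex $v$ draws an independent uniform \emph{rank} $y_v\in(0,1)$. The vertices act in increasing order of rank. An acting vertex that is still unmatched is matched to its unmatched neighbor of lowest rank, if it has one.
\end{definition}

Ranking is much better understood on bipartite graphs than on general ones, and the reason is monotonicity. In a bipartite graph, deleting a vertex can only hurt the opposite side and can only help its own side. In a general graph, no such division into sides exists. What survives is that a deletion changes the matching along a single alternating path. Many different paths can, however, end at the same vertex. Existing arguments therefore control the effect of deletions only on a vertex chosen at random. We show that it can be controlled at every vertex.

\subsection{Background and Related Work}

Ranking was introduced for online bipartite matching by Karp, Vazirani and Vazirani~\cite{KVV90}. When both sides are randomly ordered, its ratio on bipartite graphs is at least $0.696$ by Mahdian and Yan~\cite{MY11}, recently raised to $0.698$ by Peng and Tang~\cite{PT26}. It is at most $0.727$ by Karande, Mehta and Tripathi~\cite{KMT11}. The last paper also shows that the ratio tends to $1$, at rate $O(1/\sqrt k)$, on large bipartite graphs with $k$ edge-disjoint perfect matchings.

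On general graphs, Chan, Chen, Wu and Zhao~\cite{CCWZ18} proved a ratio of $0.523$. Derakhshan, Roghani, Saneian and Yu~\cite{DRSY26} obtained $0.5469$, and Derakhshan and Yu~\cite{DY26} obtained $0.560$. The obstacle in all of these works is that inserting a vertex can harm its own neighbor. For Modified Randomized Greedy (\MRG)~\cite{ADFS95} and Random Decision Order (\RDO), the lower bound is $0.531$~\cite{TWZ23}.

\paragraph{Fluid limits:}
Our starting point is the work of Mukherjee~\cite{Muk26}, who improved the upper bounds for \MRG{} and \RDO. His instances are built from \emph{templates}, in which bounded gadgets carry the optimal matching and a few large classes are joined completely. The class counts are followed with Wormald's theorem~\cite{Wor99}. He asks for an extension to Ranking, where the counts no longer form a Markov chain. Our results establish the concentration part of such an extension with no assumption on the graph. They also show that the first feature of templates is forced: Ranking can lose much only on optimal edges that lie in a subgraph of bounded degree.

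\paragraph{Sources of the method:}
The alternating path lemma is classical, and~\cite{DY26} gives a general version. The bound it implies for a random vertex is of the same kind as the sensitivity bounds for random greedy algorithms in~\cite{CHK16,VY23}. Moving the rank of a single matched vertex up to that of its partner's second choice appears in the analysis of \emph{backups} in~\cite{DRSY26}. Our shifting lemma makes this move at all vertices of a path at once. Looking for a backward path was suggested by the time reversal of first-come-first-matched queues~\cite{ABMW18,MBM21}, although we use no result from that theory. The prices in Section~\ref{sec:prices} are an instance of gain sharing~\cite{DJK13}.

\subsection{Our Results}

Write $M$ for the output of Ranking. Let $m_v$ be the rank of the partner of $v$, with $m_v=1$ if $v$ is unmatched, and let $\pi_v$ be the probability that $v$ is matched. A superscript $-z$ refers to the run on $G-z$ with the same ranks. Table~\ref{tab:results} summarizes the results.

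\begin{table}[ht]
\centering\small
\caption{Ranking on a general graph with $n$ vertices. The first two entries of the middle column follow from the alternating path lemma.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Quantity & Earlier bound & This paper\\
\midrule
$\sum_z\E|m_v-m_v^{-z}|$ & $\le 2$ on average over $v$ & $\le1$ for every $v$\\
$\Var\sum_{v\in S}m_v$ & $O(n)$ & $\le 6|S|$\\
Ratio with $k$ disjoint perfect matchings & $\ge0.560$~\cite{DY26} & $\ge1-\sqrt{3/k}$, tight in order\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Total influence]\label{thm:influence}
For every graph and every vertex $v$,
\[
\sum_{z\ne v}\E(m_v^{-z}-m_v)_+\le\pi_v-\E(1-m_v),
\qquad
\sum_{z\ne v}\E(m_v-m_v^{-z})_+\le\E(1-m_v).
\]
In particular, $\sum_{z\ne v}\E|m_v-m_v^{-z}|\le\pi_v\le1$.
\end{theorem}

On $K_{n,n}$ the last sum equals $n/(n+1)$, so the constant $1$ cannot be lowered.

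Our first application is a law of large numbers. Its error depends only on the vertices being observed, so it applies to classes far smaller than the $o(n)$ error in the differential equation method.

\begin{theorem}[Fluid approximation on every vertex set]\label{thm:variance}
Let $\varphi_v\colon[0,1]^2\to[0,1]$ be measurable functions that are $1$-Lipschitz in the second argument. For every graph and all real numbers $a_v$,
\[
\Var\Big(\sum_v a_v\varphi_v(y_v,m_v)\Big)\le6\sum_va_v^2 .
\]
\end{theorem}

The second application concerns approximation.

\begin{theorem}[Ranking is nearly optimal outside a bounded-degree subgraph]\label{thm:cover}
Let $G$ be any graph.
\begin{enumerate}
\item[(a)] For every $\delta\in(0,1]$ there are prices $p_v\ge0$ with $\sum_vp_v\le\E|M|$ such that the edges $uv$ with $p_u+p_v<1-\delta$ form a subgraph $H$ of maximum degree less than $3/\delta^2$. Hence $\E|M|\ge(1-\delta)\,\nu(G-E(H))$.
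\item[(b)] If $f$ is a fractional matching with $f_e\le\eps$ for all edges $e$, then $\E|M|\ge(1-\sqrt{3\eps})\sum_ef_e$.
\end{enumerate}
\end{theorem}

By (b), Ranking is $(1-\sqrt{3/k})$-approximate on every graph with $k$ edge-disjoint maximum matchings, and on every $k$-regular graph. The rate is right for Ranking, and the statement fails for \MRG{} and \RDO.

\begin{theorem}[Tightness and separation]\label{thm:tight}
There is $c>0$ such that, for all large $k$, Ranking has ratio at most $1-c/\sqrt k$ on some $k$-regular bipartite graph. For every $k$, the ratios of \MRG{} and \RDO{} on graphs with $k$ edge-disjoint perfect matchings are at most $15/16$.
\end{theorem}

\paragraph{What is not proved:}
The central question in this area is the worst-case ratio of these algorithms over all graphs. We neither determine it nor improve its known bounds. Section~\ref{sec:conclusion} gives what our method says about a single optimal edge, and explains why this falls short.

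\paragraph{Organization:}
Section~\ref{sec:prelim} collects the standard facts. Section~\ref{sec:toolkit} introduces the backward path and proves Theorem~\ref{thm:influence}. Section~\ref{sec:fluid} proves Theorem~\ref{thm:variance}, and Section~\ref{sec:prices} proves Theorems~\ref{thm:cover} and~\ref{thm:tight}.

\section{Preliminaries and Notation}\label{sec:prelim}

Graphs are finite and simple. We ignore the null event that two ranks coincide, and we write $t_+=\max(t,0)$. A fractional matching is a vector $f\ge0$ on the edges with $\sum_{e\ni v}f_e\le1$ for every vertex $v$.

\subsection{The Algorithm in Stable Form}

Fix the ranks. For any matching, define the numbers $m_v$ as above. An edge $ab$ \emph{blocks} the matching if $y_b<m_a$ and $y_a<m_b$. A matching is \emph{stable} if no edge blocks it.

\begin{lemma}\label{lem:stable}
The output of Ranking is the unique stable matching.
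\end{lemma}

\begin{proof}
Let $a$ be the non-isolated vertex of lowest rank, and let $b$ be its neighbor of lowest rank. Then $ab$ is the first edge chosen by Ranking. Each of $a,b$ is the first choice of the other. So $ab$ blocks every matching that omits it, and no edge at $a$ or $b$ blocks a matching that contains it. Delete $a$ and $b$ and use induction.
\end{proof}

In particular, if $uz\in M$, then Ranking outputs $M\setminus\{uz\}$ on $G-u-z$.

\subsection{The Forward Path}

\begin{lemma}\label{lem:forward}
If $z$ is unmatched, then $M^{-z}=M$. Otherwise $M\triangle M^{-z}$ is a single path
\[
z=z_0,\ w_1,\ z_1,\ w_2,\ z_2,\ \dots
\]
with $z_{i-1}w_i\in M$ and $w_iz_i\in M^{-z}$. Moreover $y_{z_0}<y_{z_1}<\cdots$ and $y_{w_1}<y_{w_2}<\cdots$.
\end{lemma}

\begin{proof}
Order the edges lexicographically by the pair (smaller rank, larger rank). Of two edges with a common vertex, the earlier is the one whose other endpoint has lower rank.

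An edge of $M\triangle M^{-z}$ that avoids $z$ lies in one of the two matchings and does not block the other. It is therefore adjacent to an earlier edge of $M\triangle M^{-z}$. So the earliest edge of every component contains $z$. Hence there is at most one component, and it is a path starting at $z$. No later edge of this path is a local minimum of the order, so the edges increase along it. This gives both chains of inequalities.
\end{proof}

We call this the \emph{forward path} of $z$. Deleting $z$ increases $m_v$ exactly for the vertices $w_i$, and decreases it exactly for the vertices $z_i$ with $i\ge1$. The changes telescope, so
\begin{equation}\label{eq:rows}
\sum_{v\ne z}(m_v^{-z}-m_v)_+\le1-y_z,
\qquad
\sum_{v\ne z}(m_v-m_v^{-z})_+\le1-m_z .
\end{equation}
We use two further consequences.
\begin{enumerate}
\item[(F1)] If $m_v^{-z}>y_z$, then $m_v\ge y_z$. Indeed, either $m_v\ge m_v^{-z}$, or $v=w_i$ and $m_v=y_{z_{i-1}}\ge y_z$.
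\item[(F2)] If $z$ has the highest rank, then $z_1$ does not exist. Deleting $z$ then only leaves its partner unmatched.
\end{enumerate}

\subsection{The Efron--Stein Inequality}

We use the following form~\cite{ES81,Ste86}. Let $X$ be a square-integrable function of independent variables $(y_z)$. For each $z$, let $X_z$ be a square-integrable function of the variables other than $y_z$. Then $\Var X\le\sum_z\E(X-X_z)^2$.

\section{The Backward Path and the Total Influence}\label{sec:toolkit}

Inequality~\eqref{eq:rows} sums over the affected vertex $v$, whereas Theorem~\ref{thm:influence} sums over the deleted vertex $z$. The sum over $z$ has no bound for fixed ranks, because forward paths merge. We therefore change the ranks, in three steps.

\paragraph{Step 1: Add a coordinate:}
We write $(m_v^{-z}-m_v)_+$ as the length of the set of levels $b$ with $m_v<b<m_v^{-z}$.

\paragraph{Step 2: Shift the ranks:}
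We give each $z_i$ the rank of the next one on the path, and give the last one the rank $b$. The old rank of $z$ is left over as a free coordinate $s$.

\paragraph{Step 3: Read the path backwards:}
After the shift, the path can be recovered from $v$, and $s$ tells us where it stops. The sum over $z$ thus becomes an integral over $s\in(0,m_v)$.

\subsection{The Backward Path}

Fix the ranks, and let $c$ be a matched vertex. A \emph{rival} of $c$ is a neighbor $a$ with $y_a<m_c$, that is, a neighbor that $c$ prefers to its partner. By stability, every rival is matched and satisfies $m_a<y_c$. Put
\[
L(c)=\max\{m_a: a\text{ is a rival of }c\},
\]
with $L(c)=0$ if there is no rival. If there is one, the \emph{predecessor} of $c$ is the partner of the rival attaining the maximum. Its rank is $L(c)<y_c$.

\begin{definition}
The \emph{backward path} of a matched vertex $v$ is the sequence $c_1,c_2,\dots$ in which $c_1$ is the partner of $v$ and $c_{j+1}$ is the predecessor of $c_j$. It ends at a vertex with no rival.
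\end{definition}

The intervals $(L(c_j),y_{c_j}]$ partition $(0,m_v]$.

\subsection{The Shifting Lemma}

Fix $v$. Let $\mathcal A$ be the set of triples $(y,z,b)$ with $z\ne v$ and $m_v<b<m_v^{-z}$, where $y$ is the vector of ranks. We give $\mathcal A$ Lebesgue measure in $(y,b)$ and counting measure in $z$.

For such a triple, $v=w_k$ on the forward path of $z$, for some $k\ge1$. Define $s=y_{z_0}$ and new ranks
\[
y'_{z_{i-1}}=y_{z_i}\quad(1\le i<k),\qquad y'_{z_{k-1}}=b,
\]
leaving all other ranks unchanged. Primes refer to these new ranks.

\begin{lemma}[Shifting lemma]\label{lem:shift}
For almost every $(y,z,b)\in\mathcal A$, the following hold.
\begin{enumerate}
\item[(S1)] Ranking outputs the same matching $M$ under $y'$ as under $y$.
\item[(S2)] Under $y'$, the backward path of $v$ begins with $z_{k-1},z_{k-2},\dots,z_0$.
\item[(S3)] $L'(z_0)<s<y'_{z_0}$.
\end{enumerate}
The map $(y,z,b)\mapsto(y',s)$ is injective and preserves measure.
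\end{lemma}

\begin{proof}
Let $Z=\{z_0,\dots,z_{k-1}\}$ and $W=\{w_1,\dots,w_k\}$. These sets are disjoint, and $M$ matches them to each other. The shift raises the ranks in $Z$ and keeps their relative order. Let $m'$ denote the partner ranks of the matching $M$ under $y'$. Then
\begin{equation}\label{eq:mprime}
m'_a=m_a\quad(a\notin W),\qquad m'_a\le m_a^{-z}\quad(a\in W).
\end{equation}
Indeed, $m'_{w_i}=y_{z_i}=m^{-z}_{w_i}$ for $i<k$, and $m'_{w_k}=b<m^{-z}_{w_k}$.

\paragraph{(S1) The matching:}
By Lemma~\ref{lem:stable}, it suffices to show that no edge blocks $M$ under $y'$. A blocking edge with no endpoint in $W$ would also block under $y$, by~\eqref{eq:mprime} and $y\le y'$. So suppose that $w_ia$ blocks, which means
\[
y'_a<m'_{w_i}\quad\text{and}\quad y_{w_i}<m'_a.
\]

First let $a=z_j\in Z$. The first inequality says $y'_{z_j}<y'_{z_{i-1}}$, so $j<i-1$. The second says $y_{w_i}<y_{w_{j+1}}$, so $i<j+1$. These are incompatible.

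Now let $a\notin Z$. Then $y_a<m'_{w_i}\le m^{-z}_{w_i}$. The edge $w_ia$ lies in $G-z$ and does not block $M^{-z}$, so
\[
m_a^{-z}\le y_{w_i}<m'_a .
\]
By~\eqref{eq:mprime}, this forces $a\notin W$ and $m_a^{-z}<m_a$. Hence $a=z_j$ for some $j$, and $j\ge k$ because $a\notin Z$. But then
\[
y_a\ge y_{z_k}=m^{-z}_{w_k}\ge m^{-z}_{w_i},
\]
a contradiction.

\paragraph{(S2), (S3) The path:}
Fix $0\le i<k$ and let $a$ be a rival of $z_i$ under $y'$, so that $y'_a<y_{w_{i+1}}$.

If $a\notin W$, then $a$ is also a rival of $z_i$ under $y$, and $m'_a=m_a<y_{z_i}$. If $a=w_j$, then $j\le i$, and $m'_a=y_{z_j}\le y_{z_i}$.

For $i\ge1$, the vertex $w_i$ is a rival and attains the value $y_{z_i}$. So the predecessor of $z_i$ is $z_{i-1}$. Since $z_{k-1}$ is the partner of $v$, this proves (S2). For $i=0$ no rival lies in $W$, so $L'(z_0)<y_{z_0}=s$. The shift raises the rank of $z_0$, which completes (S3).

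\paragraph{The map:}
Given $(y',s)$, compute the backward path of $v$ under $y'$. By (S2) and (S3), $z_0$ is the vertex on it whose interval contains $s$. This determines $k$ and $z_0,\dots,z_{k-1}$, and therefore $(y,z,b)$. So the map is injective. On the part of $\mathcal A$ with a given sequence $z_0,\dots,z_{k-1}$, it is a permutation of the coordinates of $(y,b)$. There are finitely many such parts, so it preserves measure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:influence}}

Let $H^+$ and $H^-$ be the first and second sums in the theorem.

\paragraph{Deletions that hurt:}
The measure of $\mathcal A$ is $H^+$. By Lemma~\ref{lem:shift}, its image lies in the set of pairs $(y',s)$ such that $v$ is matched and $0<s<m'_v$. Therefore
\begin{equation}\label{eq:hurt}
H^+\le\E\big[m_v\one\{v\text{ is matched}\}\big]=\pi_v-\E(1-m_v).
\end{equation}

\paragraph{Deletions that help:}
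Keep each vertex $z\ne v$ independently with probability $p$, and let $I(p)$ be the expectation of $1-m_v$ in the resulting graph. This is a polynomial in $p$, with
\[
I(1)=\E(1-m_v),\qquad I'(1)=\sum_{z\ne v}\E(m_v^{-z}-m_v)=H^+-H^-.
\]
For $x,b\in(0,1)$, let $F(x,b)=\Pr(m_v\le b\mid y_v=x)$ in $G$. Then $I(1)=\iint F$.

The random subgraph can be generated by conditioning on $y_v<p$, deleting the vertices of rank above $p$, and dividing all ranks by $p$. By repeated use of (F2), these deletions do not affect the event $m_v\le b$ when $b<p$. Thus
\[
p^2I(p)=\int_0^p\!\!\int_0^pF(x,b)\,db\,dx\le I(1)-\int_0^1\!\!\int_p^1F(x,b)\,db\,dx .
\]
As $b\uparrow1$, the function $F(x,b)$ increases to the probability that $v$ is matched given $y_v=x$. Rearranging, dividing by $1-p$ and letting $p\uparrow1$ gives $2I(1)+I'(1)\ge\pi_v$. Together with~\eqref{eq:hurt},
\[
H^-\le H^++2\,\E(1-m_v)-\pi_v\le\E(1-m_v).\qquad\qed
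\]

\section{Fluid Approximation on Arbitrary Graphs}\label{sec:fluid}

The influences now have bounded row sums, by~\eqref{eq:rows}, and bounded expected column sums, by Theorem~\ref{thm:influence}. Together these give an $\ell_2$ bound.

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Let $X=\sum_va_v\varphi_v(y_v,m_v)$ and $X_z=\sum_{v\ne z}a_v\varphi_v(y_v,m_v^{-z})$. The latter does not depend on $y_z$. Put $D_{zz}=1$, and $D_{zv}=|m_v-m_v^{-z}|$ for $v\ne z$. Then
\[
|X-X_z|\le\sum_v|a_v|D_{zv},\qquad \sum_vD_{zv}\le3,\qquad \sum_z\E D_{zv}\le2 .
\]
By Cauchy--Schwarz, $(X-X_z)^2\le3\sum_va_v^2D_{zv}$. The Efron--Stein inequality gives
\[
\Var X\le3\sum_va_v^2\sum_z\E D_{zv}\le6\sum_va_v^2 .\qedhere
\]
\end{proof}

Taking $a_v=1/|S|$ on a set $S$, and $a_v=0$ elsewhere, shows that Lipschitz statistics of the pairs $(y_v,m_v)$, averaged over $S$, fluctuate by $O(|S|^{-1/2})$. The Lipschitz condition is a real restriction: the indicator that $v$ is matched jumps at $m_v=1$ and is not covered.

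The same bound shows that no pattern of rare independent failures can be aimed at one vertex.

\begin{corollary}\label{cor:robust}
Delete each vertex $z\ne v$ independently, and independently of the ranks, with probability $\eps_z\le\eps<1$. Let $\tilde m_v$ be the resulting partner rank of $v$. Then $\E|m_v-\tilde m_v|\le-\log(1-\eps)$.
\end{corollary}

\begin{proof}
Delete each $z$ at an independent exponential time of rate $-\log(1-\eps_z)$, and stop at time $1$. Apply Theorem~\ref{thm:influence} to the graph present at each moment. The expected total variation of $m_v$ grows at rate at most $-\log(1-\eps)$.
\end{proof}

\section{Prices and Approximation}\label{sec:prices}

\subsection{Proof of Theorem~\ref{thm:cover}}

\paragraph{The prices:}
Fix $\eta\in(0,1]$. Let $R=\{(x,t)\in(0,1)^2:|x-t|\le\eta\}$, a strip of area $2\eta-\eta^2$. Put $F_u(x,t)=\Pr(m_u\le t\mid y_u=x)$ and
\[
p_u=\frac1{2\eta}\iint_RF_u(x,t)\,dx\,dt .
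\]
Let $g(x,m)$ be the fraction of the interval $[x-\eta,x+\eta]$ that lies above $m$. Then $g(x,m)+g(m,x)=1$. Give each matched vertex $u$ the share $g(y_u,m_u)$, and give unmatched vertices nothing. The shares sum to $|M|$, and the expected share of $u$ is at least $p_u$. Hence $\sum_up_u\le\E|M|$.

\paragraph{One edge:}
Let $uv$ be an edge. If $m_u^{-v}>y_v$ and $m_v^{-u}>y_u$, then (F1) gives $m_u\ge y_v$ and $m_v\ge y_u$. Since $uv$ does not block, it then belongs to $M$.

Condition on $(y_u,y_v)=(x,t)$. As $m_u^{-v}$ does not depend on $y_v$, and $m_v^{-u}$ does not depend on $y_u$, we obtain
\begin{equation}\label{eq:cell}
\Pr(m_u^{-v}\le t\mid y_u=x)+\Pr(m_v^{-u}\le x\mid y_v=t)\ge1-\Pr(uv\in M\mid y_u=x,\,y_v=t).
\end{equation}
The first term is at most $F_u(x,t)+\Pr(m_u^{-v}\le t<m_u\mid y_u=x)$, where $t$ is now just a level and $y_v$ is random. Over the unit square, the last probability integrates to
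\[
h(u,v):=\E(m_u-m_u^{-v})_+ .
\]
The second term is treated in the same way. Integrating~\eqref{eq:cell} over the symmetric strip $R$ gives
\begin{equation}\label{eq:edge}
p_u+p_v\ge1-\frac\eta2-\frac{e_{uv}}{2\eta},
\qquad\text{where } e_{uv}=\Pr(uv\in M)+h(u,v)+h(v,u).
\end{equation}

\paragraph{The errors at one vertex:}
Fix $u$ and sum over its neighbors $v$. The probabilities $\Pr(uv\in M)$ sum to $\pi_u$. The terms $h(u,v)$ sum to at most $\E(1-m_u)$ by Theorem~\ref{thm:influence}. The terms $h(v,u)$ sum to at most $\E(1-m_u)$ by~\eqref{eq:rows}. Since $\E(1-m_u)\le\pi_u$,
\begin{equation}\label{eq:star}
\sum_{v\sim u}e_{uv}\le3\pi_u .
\end{equation}

\paragraph{Part (a):}
Take $\eta=\delta$. By~\eqref{eq:edge}, an edge with $p_u+p_v<1-\delta$ has $e_{uv}>\delta^2$. By~\eqref{eq:star}, each vertex lies in fewer than $3/\delta^2$ such edges. Summing the prices over a maximum matching of $G-E(H)$ gives the last claim.

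\paragraph{Part (b):}
We may assume $3\eps\le1$. Summing~\eqref{eq:star} over $u$ counts each edge twice, so the errors of all edges total at most $3\E|M|$. Multiply~\eqref{eq:edge} by $f_{uv}$ and sum:
\[
\E|M|\ge\Big(1-\frac\eta2\Big)\sum_ef_e-\frac{3\eps}{2\eta}\,\E|M| .
\]
With $\eta=\sqrt{3\eps}$, this gives $\E|M|\ge\frac{1-\eta/2}{1+\eta/2}\sum_ef_e\ge(1-\eta)\sum_ef_e$. \qed

\medskip
Part (b) uses only the total of the errors, which~\eqref{eq:rows} already controls. The backward path is needed for the bound at each vertex in part (a).

\subsection{Proof of Theorem~\ref{thm:tight}}

\paragraph{Ranking:}
For $i=1,2$, take a complete bipartite graph between a set $A_i$ of size $k$ and a set $B_i$ of size $k-1$. Join $A_1$ to $A_2$ by a perfect matching, whose edges we call \emph{cross edges}. The graph is $k$-regular and bipartite, with $\nu=2k-1$. If $M$ contains $X$ cross edges, then $|M|\le X+2(k-X)=2k-X$. It therefore suffices to show $\E X=\Omega(\sqrt k)$.

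Put $\eta=1/\sqrt k$. Let $A_i(t)$ and $B_i(t)$ count the vertices of rank at most $t$ in the two sets. Let $\mathcal E$ be the event that
\[
A_i(t)-B_i(t+\eta)>\sqrt k\qquad\text{for }i=1,2\text{ and all }t\in[\tfrac13,\tfrac23].
\]
By Donsker's theorem for empirical processes, $(A_i(t)-B_i(t+\eta))/\sqrt k$ converges in law, uniformly on this interval, to $\sqrt2\,\mathbb B_i(t)-1$. Here $\mathbb B_1,\mathbb B_2$ are independent Brownian bridges. So $\Pr(\mathcal E)$ is bounded away from zero for large $k$.

Call a cross edge \emph{close} if both of its ranks lie in $[\frac13,\frac23]$ and differ by less than $\eta$. The number of close edges is binomial with mean $(\frac23+o(1))\sqrt k$. It is therefore at least $\sqrt k/2$ with probability $1-o(1)$.

Suppose that both events hold and that $X\le\sqrt k$. Remove from $A_i$ the vertices matched by cross edges. By Lemma~\ref{lem:stable}, the $j$-th lowest remaining vertex of $A_i$ is matched to the $j$-th lowest vertex of $B_i$, if that vertex exists. A remaining vertex $a$ of rank $t\in[\frac13,\frac23]$ has $j\ge A_i(t)-X>B_i(t+\eta)$, and so $m_a>t+\eta$. A close edge outside $M$ would therefore block. Hence all close edges lie in $M$.

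Thus $X\ge\sqrt k/2$ whenever both events hold, which happens with probability bounded away from zero.

\paragraph{\MRG{} and \RDO:}
Recall that \MRG{} repeatedly picks a uniformly random active vertex, matches it to a uniformly random active neighbor if there is one, and deactivates the vertices involved.

Take a clique $K$ on $n$ vertices and an independent set of size $n$, and join them by a $k$-regular bipartite graph. This graph has $k$ edge-disjoint perfect matchings. Every edge meets $K$, so each edge of the output inside $K$ lowers the upper bound $n$ on its size by one.

During the first $\lfloor n/4\rfloor$ steps, at least $n/2$ vertices of $K$ are active. Each of these steps therefore creates an edge inside $K$ with probability at least $\frac14(1-2k/n)$. The ratio is at most $15/16+o(1)$ as $n\to\infty$. Finally, \MRG{} is \RDO{} with independent uniformly random preference orders, so some fixed preferences give the same bound for \RDO. \qed

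\section{Conclusion and the Harm to a Single Neighbor}\label{sec:conclusion}

To analyze Ranking on all graphs, one must bound $h(v,u)=\E(m_v-m_v^{-u})_+$ for a single optimal edge $uv$. This is the harm that inserting $u$ does to $v$, and it vanishes in bipartite graphs. It is known to be small when $v$ has a close second choice~\cite{DRSY26,DY26}. The shifting lemma shows that it is also small when $u$ has one.

\begin{proposition}\label{prop:gap}
Let
\[
\gamma=\sum_{c\ne v}\E\big[(m_u^{-c}-m_u)\one\{uc\in M\}\big]
\]
be the expected gap between the first and second choices of $u$, counted when its partner is not $v$. Then $h(v,u)\le\sqrt{2\gamma}$.
\end{proposition}

\begin{proof}
Call a neighbor $a$ of $u$ \emph{open} if $m_a^{-u}>y_u$. By Lemma~\ref{lem:forward}, the partner of $u$ is open. By (F1), every other open neighbor has $m_a>y_u$. Stability then shows that $u$ is matched to its open neighbor of lowest rank, if there is one.

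If $u$ is unmatched or matched to $v$, then $m_v\le m_v^{-u}$. If $u$ is matched to $z\ne v$, then $m_v$ is the partner rank of $v$ in $G-u-z$. So, for fixed $y_u$, the expected harm is the measure of those triples $(y,z,b)\in\mathcal A$, formed in the graph $G-u$, for which $z$ is the lowest open neighbor of $u$. Apply Lemma~\ref{lem:shift} in $G-u$ to such a triple. The vertex $z_0=z$ remains open.

We claim that every neighbor $a$ that is open under $y'$ has $y'_a>s$. If $a\notin W$, then $a$ is open under $y$, and the claim follows from the choice of $z$. Suppose that $a=w_i$ and $y_a<s$. Then, under $y$,
\[
y_u<y_{w_1}\le y_a<s\le y_{z_{i-1}}=m_a^{-u}.
\]
So $a$ is open under $y$ and has lower rank than $z$, a contradiction.

Let $\beta$ be the lowest rank of an open neighbor under $y'$. We have shown that $L'(z_0)<s<\beta\le y'_{z_0}$. Thus $z_0$ is determined by $y'$: it is the vertex $c$ of the backward path whose interval contains $\beta$. Moreover, $s$ lies in $(L'(c),\beta)$.

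Move the rank of $c$ to any point of this last interval. The matching of $G-u$ stays stable, by the definition of $L'(c)$, and $c$ becomes the lowest open neighbor of $u$. Hence $\beta-L'(c)\le q_c$, where $q_c$ is the conditional probability that $uc\in M$ given all ranks except that of $c$. It follows that
\[
h(v,u)\le\E\max_{c\ne v}q_c\le\Big(\sum_{c\ne v}\E q_c^2\Big)^{1/2}.
\]
Given the other ranks, the values of $y_c$ for which $uc\in M$ form a set of measure $q_c$ below $m_u^{-c}$. So the term of $\gamma$ indexed by $c$ is at least $\E q_c^2/2$.
\end{proof}

Substantial harm therefore requires that neither endpoint has a close second choice. This does occur, for instance when $u$ and $v$ lie in a triangle and have no other neighbors. Our bounds do not show that such edges are compensated elsewhere, which is why we obtain no new ratio for all graphs.

\paragraph{Open problems:}
\begin{enumerate}
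\item Is Ranking $2/3$-approximate on all graphs? This would separate it from \MRG, whose ratio is at most $0.6569$~\cite{Muk26}. In the triangle just described, $uv$ is chosen with probability $1/3$, and otherwise exactly one of $u,v$ is matched. So a symmetric sharing of each matched edge gives this pair exactly $2/3$.
\item What is the best constant in Theorem~\ref{thm:cover}(b), and is it the same for general and bipartite graphs?
\item Does Theorem~\ref{thm:variance} have a version with exponential tails?
\item Does Theorem~\ref{thm:influence} extend to algorithms whose common preference order is independent of the decision order, such as UUR~\cite{DY26}? Ranks need not increase along their alternating paths, so the shift used here does not apply.
\end{enumerate}

\begin{thebibliography}{ABMW18}\small
\bibitem[ABMW18]{ABMW18} I. Adan, A. Bu\v{s}i\'c, J. Mairesse and G. Weiss. Reversibility and further properties of FCFS infinite bipartite matching. \emph{Math. Oper. Res.}, 2018.
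\bibitem[ADFS95]{ADFS95} J. Aronson, M. Dyer, A. Frieze and S. Suen. Randomized greedy matching II. \emph{Random Structures Algorithms}, 1995.
\bibitem[CCWZ18]{CCWZ18} T.-H. H. Chan, F. Chen, X. Wu and Z. Zhao. Ranking on arbitrary graphs: Rematch via continuous linear programming. \emph{SIAM J. Comput.}, 2018.
\bibitem[CHK16]{CHK16} K. Censor-Hillel, E. Haramaty and Z. Karnin. Optimal dynamic distributed MIS. \emph{PODC}, 2016.
\bibitem[DJK13]{DJK13} N. Devanur, K. Jain and R. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. \emph{SODA}, 2013.
\bibitem[DRSY26]{DRSY26} M. Derakhshan, M. Roghani, M. Saneian and T. Yu. Improved approximation for Ranking on general graphs. \emph{SODA}, 2026.
\bibitem[DY26]{DY26} M. Derakhshan and T. Yu. A unified framework for analysis of randomized greedy matching algorithms. arXiv:2604.00331, 2026.
\bibitem[ES81]{ES81} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 1981.
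\bibitem[KMT11]{KMT11} C. Karande, A. Mehta and P. Tripathi. Online bipartite matching with unknown distributions. \emph{STOC}, 2011.
\bibitem[KVV90]{KVV90} R. Karp, U. Vazirani and V. Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
\bibitem[MBM21]{MBM21} P. Moyal, A. Bu\v{s}i\'c and J. Mairesse. A product form for the general stochastic matching model. \emph{J. Appl. Probab.}, 2021.
\bibitem[Muk26]{Muk26} S. Mukherjee. Fluid limits and upper bounds for randomized greedy matching. arXiv preprint, November 2026.
\bibitem[MY11]{MY11} M. Mahdian and Q. Yan. Online bipartite matching with random arrivals: an approach based on strongly factor-revealing LPs. \emph{STOC}, 2011.
\bibitem[PT26]{PT26} B. Peng and Z. G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
\bibitem[Ste86]{Ste86} J. M. Steele. An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.}, 1986.
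\bibitem[TWZ23]{TWZ23} Z. G. Tang, X. Wu and Y. Zhang. Toward a better understanding of randomized greedy matching. \emph{J. ACM}, 2023.
\bibitem[VY23]{VY23} N. Varma and Y. Yoshida. Average sensitivity of graph algorithms. \emph{SIAM J. Comput.}, 2023.
\bibitem[Wor99]{Wor99} N. Wormald. The differential equation method for random graph processes and greedy algorithms. In \emph{Lectures on Approximation and Randomized Algorithms}, 1999.
\end{thebibliography}

\end{document}
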